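\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\G{\Gamma}\def\d{\delta}
\def\l{\lambda}\def\ep{\varepsilon}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fr{\mathfrak{r}}
\def\fk{\mathfrak{k}}\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}\def\fsl{\mathfrak{sl}}
\def\WW{\mathcal{W}}\def\DD{\mathcal{D}}\def\EE{\mathcal{E}}\def\MM{\mathcal{M}}
\def\hA{\widehat A}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\supp{\operatorname{supp}}
\def\qed{\hfill$\square$\par\medskip}
\def\sect#1{\par\bigskip\noindent{\bf #1}\ }
\def\stat#1{\par\medskip{\bf #1}\ }
\def\pf{\par\medskip{\it Proof.}\ }

\begin{document}

\begin{center}
{\Large Classification of quasifinite modules over the\\[3pt]
Lie algebras of graded associative algebras}
\end{center}
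\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Let $A$ be a finitely generated $\Z$-graded associative algebra without nonzero
finite-dimensional representations, and let $\fg$ be a central extension of its
commutator Lie algebra. We prove that an irreducible quasifinite $\fg$-module on
which $[\fg,\fg]$ does not act by scalars is a highest weight module, a lowest
weight module, or a simple left or right $A$-module twisted by a character. Thus
the trichotomy known for $\WW_{1+\infty}$ and $\WW_\infty$ holds for the Lie
algebra of every infinite-dimensional, finitely generated, $\Z$-graded simple
algebra. We also prove two theorems for gradings by larger groups. They apply to
the Weyl algebras and to the infinite-dimensional simple quotients of enveloping
algebras of simple Lie algebras. When one of these is regarded as a Lie algebra,
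an irreducible weight module with finite multiplicities either comes from an
associative module or is of highest weight type.

\smallskip\noindent
{\it Mathematics Subject Classification (2020):} 17B10, 17B60, 17B65, 16W50}

\sect{1. Introduction.}
We first fix the setting. Let $\F$ be an algebraically closed field of
characteristic zero, $\G$ a torsion-free abelian group, and
$A=\oplus_{\g\in\G}A_\g$ a graded associative $\F$-algebra, not necessarily
unital. Write $A^-$ for $A$ with the bracket $ab-ba$. Throughout, $\fg$ is a
graded central extension of $A^-$ whose kernel has degree zero; $\fg=A^-$ is
allowed.

All modules and submodules are graded, and modules that differ by a shift of
grading are identified. A module $V=\oplus V_\g$ is {\bf quasifinite} if all
$V_\g$ are finite-dimensional. Its {\bf support} is
$\supp V=\{\g\mid V_\g\ne0\}$, and $V^*$ is its graded dual. By a simple
$A$-module we mean a left module $M$ with $AM\neq0$ and no proper nonzero
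submodule. The grading is {\bf inner} if there are a subspace $\fh\subset A_0$
and an embedding $\G\subset\fh^*$ such that $[h,a]=\g(h)a$ for $h\in\fh$,
$a\in A_\g$. In that case irreducible quasifinite modules are the same as
irreducible $\fh$-weight modules with finite multiplicities.

The basic example is the algebra $\DD$ of differential operators on
$\F[t,t^{-1}]$, with $D=t\frac d{dt}$. The Lie algebras $\WW_{1+\infty}$ and
$\WW_\infty$ are central extensions of $\DD^-$ and $(\DD D)^-$.

There are two evident sources of irreducible $\fg$-modules. If $M$ is a simple
quasifinite $A$-module and $\chi$ is a one-dimensional $\fg$-module, we say that
$M\otimes\chi$ and $M^*\otimes\chi$ are of {\bf associative type}. The $M^*$ are
the simple quasifinite right $A$-modules. For $\WW_{1+\infty}$ and $\WW_\infty$
one obtains the nontrivial irreducible modules of the intermediate series.

Next, an irreducible module is of {\bf highest weight type} if some nonzero
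homomorphism $\tau:\G\to\Z$ is bounded above on its support. It is then the
irreducible quotient of the module parabolically induced from its top, which is
an irreducible module over $\oplus_{\tau(\g)=0}\,\fg_\g$. For $\G=\Z$ these are
the {\bf highest} and {\bf lowest weight modules}, and we write $L(W)$ for the
irreducible highest weight module with top $W$.

\stat{Theorem 1.1.}
{\it Let $A$ be a finitely generated $\Z$-graded algebra that has no nonzero
finite-dimensional representation. Let $V$ be an irreducible quasifinite
$\fg$-module on which $[\fg,\fg]$ does not act by scalars. Then $V$ is a highest
weight module, a lowest weight module, or a module of associative type.}
\medskip

If $A_m\subset[A,A]$ for all $m\ne0$, for instance if the grading is inner, the
modules on which $[\fg,\fg]$ acts by scalars are one-dimensional. The hypothesis
on finite-dimensional representations cannot be dropped, as the loop modules
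over $\mathfrak{gl}_2(\F[t,t^{-1}])$ show.

The model for Theorem 1.1 is Mathieu's theorem on the Virasoro algebra [M1]. Its
analogue was proved for $\WW_{1+\infty}$ and its matrix version by Su [S1, S2],
for $\WW_\infty$ by Su and Xin [SX], and recently for all the algebras
$\DD p(D)$ by Chen, Chen, Liu and Su [CCLS]. These proofs use the explicit
bracket of differential operators on the circle.

Theorem 1.1 contains these trichotomies, since it applies to every
infinite-dimensional finitely generated simple algebra with any $\Z$-grading.
Further examples are rings of differential operators on smooth affine varieties
with a $\mathbb G_m$-action, generic quantum tori, simple rational Cherednik
algebras, and Feigin's $\mathfrak{gl}(\l)$ for $\l\notin\Z$. For earlier work on
two of these examples see [WL] (modules with one-dimensional components over a
quantum torus) and [Sh] (highest weight modules over $\mathfrak{gl}(\l)$).

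The quasifinite highest weight modules were determined for $\WW_{1+\infty}$ in
[KR] and for $\WW_\infty$ in [KL]. A criterion of the same kind holds in
general. Call the extension $\fg$ {\bf cyclic} if it is given by a cocycle with
$\psi(ab,c)=\psi(a,bc)+\psi(b,ca)$. This is so for $A^-$ itself, for
$\WW_{1+\infty}$ and for $\WW_\infty$.

\stat{Theorem 1.2.}
{\it Let $A$ be any $\Z$-graded algebra, $\fg$ a cyclic extension, and $W$ a
finite-dimensional irreducible $\fg_0$-module. Then $L(W)$ is quasifinite if and
only if $\{b\in\fg_{-n}\mid[\fg_n,b]W=0\}$ has finite codimension in $\fg_{-n}$
for every $n>0$.}
\medskip

For other groups we use the following two conditions.
\begin{itemize}
\item[(A1)] $A=Ax_1+\dots+Ax_m$ for some homogeneous $x_1,\dots,x_m\in A$.
\item[(A2)] Every simple quasifinite $A$-module is infinite-dimensional and has
no automorphism of nonzero degree.
\end{itemize}
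Condition (A1) holds if $A$ is unital. The second half of (A2) holds if the
grading is inner.

\stat{Theorem 1.3.}
{\it {\rm(i)} Let $\G$ be non-cyclic and let $A$ satisfy {\rm(A1)} and
{\rm(A2)}. Suppose that for each simple quasifinite $A$-module, finitely many
translates of its support cover $\G$. Then an irreducible quasifinite
$\fg$-module on which $[\fg,\fg]$ does not act by scalars is of associative
type.

{\rm(ii)} Let $A$ be unital and finitely generated, with an inner grading by
$\G=\Z^n$, $n\ge2$. Suppose that the support of each simple quasifinite
$A$-module is at finite Hausdorff distance from an $n$-dimensional rational
polyhedral convex cone. Suppose also that only finitely many of these modules
have their weights in any given coset of $\G$ in $\fh^*$. Then every irreducible
quasifinite $\fg$-module is of associative type or of highest weight type.}
\medskip

Part (i) recovers the classification of irreducible quasifinite modules over the
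Lie algebras of Weyl type $\WW(\G,n)$ and $\WW(\G,n)^{(1)}$ given in [S1, SX].
Part (ii) yields an analogue of the Fernando--Mathieu theorem [F, M2].

\stat{Corollary 1.4.}
{\it Let $\F=\C$. Let $A$ be the $n$-th Weyl algebra, with $\fh$ spanned by the
$x_i\partial_i$. Alternatively, let $A$ be an infinite-dimensional simple
quotient of $U(\fs)$, where $\fs$ is a finite-dimensional simple Lie algebra
with Cartan subalgebra $\fh$. Then every irreducible weight module with finite
multiplicities over the Lie algebra $A^-$ is of associative type or of highest
weight type.}
\medskip

Here the modules of associative type are known explicitly from [BBF] and [M2].
For a general $A$ we take the simple $A$-modules as given. Reducible
indecomposable modules are not considered.

We end with a word on the proofs. The algebra $A$ need not contain a Virasoro
algebra or a nontrivial idempotent, and $A_0$ need not be commutative. We show
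that every irreducible quasifinite module extends to a Lie algebra lying over a
completion of $A$, and that this completion contains infinite systems of matrix
units. This is a general form of the embedding into $\mathfrak{gl}_\infty$ in
[KR]. It rests on an elementary commutator identity familiar from Herstein's
theory [H]. We then show that a system of matrix units acting in bounded
polynomial degree splits off a tensor factor (Lemma 2.6).

Three ideas are borrowed. Actions of finitary special linear algebras, and the
displacement of their weights, are used in [CCLS] for uniformly bounded modules
over $\DD p(D)$. Condition (T1) below is a form of the large annihilator
condition of [DPS]. The use of injective and locally nilpotent root vectors in
Section 4 follows [F, DMP].

\sect{2. Quasifinite modules and infinite matrices.}
Write $A^1=\F\oplus A$ for $A$ with a unit adjoined. Give $A_\b$ the linear
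topology whose basic open subspaces are the kernels of the maps
$A_\b\to\Hom(M_0,M_\b)$, where $M$ runs over all quasifinite $A$-modules and
their shifts. The completion $\hA_\b$ is linearly compact, that is, an inverse
limit of finite-dimensional spaces. Recall that a continuous linear map between
such spaces has closed image, and is a homeomorphism if it is bijective.

For each open $U\subset A_{\a+\b}$ there are open $U'\subset A_\a$ and
$U''\subset A_\b$ with $U'A_\b+A_\a U''\subset U$. Hence $\hA=\oplus\hA_\b$ is a
graded algebra, and it acts on every quasifinite $A$-module. We use the same
letter for an element of $A$ and its image in $\hA$.

\stat{Lemma 2.1.}
{\it Let $Z$ be a graded associative subalgebra of $A$ with
$\dim A_\b/Z_\b<\infty$ for all $\b$. Then every $Z_\b$ is open.}

\pf
Let $\varphi$ be a functional on $A_\b$ that vanishes on $Z_\b$. Extend it by
zero to $A^1$, and consider the graded left ideal
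$L=\{a\in A\mid\varphi(A^1a)=0\}$. Let $y_1,\dots,y_s$ span a complement of
$Z_{\b-\g}$ in $A_{\b-\g}$. Then $L_\g$ contains every $a\in Z_\g$ such that all
$y_ia$ lie in $Z$. So $M=A^1/L$ is quasifinite. If $a\in A_\b$ kills $M_0$, then
$a\in L$ and $\varphi(a)=0$. Thus $\ker\varphi$ is open, and $Z_\b$ is a finite
intersection of such kernels.
\qed

For the rest of this section $A$ satisfies (A1) and (A2), and $V$ is an
irreducible quasifinite $\fg$-module. Let
$\EE_\b=\prod_\g\Hom(V_\g,V_{\g+\b})$ with the product topology, and let
$\EE=\oplus\EE_\b$. The kernel of $\fg\to A^-$ acts by scalars. So we have a
graded linear map $\rho:A\to\EE$ with $[\rho(a),\rho(b)]-\rho([a,b])\in\F$.

Let $G\subset\hA\times\EE$ be the closure, taken in each degree, of
$\{(a,\rho(a)+c)\mid a\in A,\ c\in\F\}$. This is a graded Lie algebra, and it
acts irreducibly on $V$. The projection $G\to\hA$ is onto by linear compactness.
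Let $N\subset\EE$ be its kernel. An element of $G$ that projects to $a$ is
called a {\bf lift} of $a$.

\stat{Lemma 2.2.}
{\it We have $[N,G]\subset\F$, $[N,G_0]=0$ and $N_0=\F$.}

\pf
Let $\varphi$ be a continuous functional on some $\EE_\d$, extended by zero to
$\EE$, with $\varphi(1)=0$. It is a finite sum of matrix coefficients. Put
$$\omega(a,b)=\varphi([\rho(a),\rho(b)])=\varphi(\rho([a,b])),\qquad
Z=\{a\in A\mid\omega(a,A)=0\}.$$
For $a\in A_\b$, the functional $\omega(a,\cdot)$ depends only on the
restriction of $\rho(a)$ to finitely many $V_\g$. Hence $Z_\b$ has finite
codimension. The identity
$$[ab,c]=[a,bc]+[b,ca]\eqno(2.1)$$
shows that $Z$ is an associative subalgebra, so $Z_\b$ is open by Lemma 2.1.

An element $x\in N_\b$ is a limit of a net $\rho(a_\nu)+c_\nu$ with
$a_\nu\to0$. Eventually $a_\nu\in Z$, and therefore $\varphi([x,\rho(b)])=0$ for
all $b$. As $\varphi$ is arbitrary, $[x,\rho(b)]\in\F$. By continuity
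$[N,G]\subset\F$.

A scalar commutator of homogeneous operators vanishes if its degree is nonzero.
It also vanishes if both operators have degree zero, by taking the trace on some
$V_\g\ne0$. So $[N,G_0]=[N_0,G]=0$, and $N_0=\F$ by Schur's lemma.
\qed

Let $\MM$ be a set of representatives of the simple quasifinite $A$-modules. For
$M\in\MM$ choose a homogeneous basis $\{m_i\mid i\in I_M\}$ and put
$d_i=\deg m_i$. The elements of $I=\bigsqcup_MI_M$ are called {\bf sites}.

\stat{Lemma 2.3.}
{\it There are orthogonal idempotents $e_i\in\hA_0$, $i\in I$, and elements
$E_{ij}\in\hA_{d_i-d_j}$ for $i,j$ in the same $I_M$, with the following
properties.

{\rm(i)} $E_{ii}=e_i$ and $E_{ij}E_{kl}=\d_{jk}E_{il}$. The element $E_{ij}$
acts as the matrix unit on $M$ and as zero on the other members of $\MM$.

{\rm(ii)} The rings $e_i\hA_0e_i$ are local, and $e_i\to0$ as $i$ leaves the
finite subsets of $I$. If $A$ is unital, then $\sum e_i$ is the unit of $\hA$.

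{\rm(iii)} The closed ideal generated by the $e_i$ is $\hA$.}

\pf
If $0\ne m\in M_\g$, then $Am=M$. So $M_\g$ is a simple $A_0$-module. It
determines $M$, which is the quotient of $A^1\otimes_{A^1_0}M_\g$ by the largest
submodule meeting $M_\g$ trivially. By (A2), the nonzero $M_\g$ ($M\in\MM$,
$\g\in\G$) are therefore pairwise non-isomorphic.

Conversely, a simple continuous $\hA_0$-module is a composition factor $L/L'$ of
the degree zero part of a quasifinite $A$-module. The quotient of $A^1L$ by the
largest submodule with degree zero part $L'$ is simple, and has $L/L'$ as a
component. Hence the pseudocompact algebra $\F\oplus\hA_0$, modulo its radical,
is $\F\times\prod\End(M_\g)$. By the Wedderburn--Malcev theorem for
pseudocompact algebras [IM, Section 4], this quotient lifts to a closed
subalgebra. The lifted diagonal matrix units $e_i$ satisfy (ii).

Fix $o\in I_M$. For $i\in I_M\setminus\{o\}$ choose homogeneous
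$a\in e_i\hA e_o$ and $b\in e_o\hA e_i$ with $am_o=m_i$ and $bm_i=m_o$. Then
$ba$ is invertible in the local ring $e_o\hA_0e_o$, so we may assume $ba=e_o$.
Now $ab$ is a nonzero idempotent of $e_i\hA_0e_i$, so $ab=e_i$. Put $E_{io}=a$,
$E_{oi}=b$, $E_{oo}=e_o$ and $E_{ij}=E_{io}E_{oj}$. This gives (i).

Consider the quotient of $\hA$ by the ideal in (iii). Its degree zero part has
no simple continuous module, so $1-a$ is invertible for every $a$ of degree
zero. By (A1), $x_i=\sum_ja_{ij}x_j$ with $a_{ij}$ homogeneous of degree
$\deg x_i-\deg x_j$. Inverting $1-a_{11}$ eliminates $x_1$ and leaves a system
of the same form. By induction all $x_i$ vanish in the quotient, which is
therefore zero.
\qed

Suppose the grading is inner, and let $\l_i\in\fh^*$ be the weight of $m_i$. An
element $h\in\fh$ is central in $\hA_0$, and $(h-\l_i(h))e_i$ is topologically
nilpotent. Computing ${\rm ad}\,h$ on $e_i\hA_\b e_j$ gives
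$$e_i\hA_\b e_j=0\quad\mbox{unless}\quad\b=\l_i-\l_j.\eqno(2.2)$$

We return to the general case. Choose lifts $H_i\in G_0$ of the $e_i$. They
commute, since their commutators are scalars of trace zero. Let $e$ be a finite
sum of distinct $e_i$, let $H_e$ be the sum of the corresponding $H_i$, and put
$f=1-e$. Since $[H_e,N]=0$, the generalized eigenspaces of ${\rm ad}\,H_e$ for
$-1,0,1$ give a grading
$$G=G_e^-\oplus G_e^0\oplus G_e^+.$$
Here $G_e^0$ consists of all lifts of elements of $e\hA e+f\hA f$. The spaces
$G_e^+$ and $G_e^-$ project homeomorphically onto $e\hA f$ and $f\hA e$. For $a$
in $e\hA f$ or $f\hA e$, let $X(a)$ be its lift in $G_e^\pm$. It does not depend
on $e$, because the $H_i$ commute. If $x$ is a lift of $c\in e\hA e+f\hA f$,
then
$$[x,X(a)]=X([c,a]).\eqno(2.3)$$
Put $X_{kl}=X(E_{kl})$ for $k\ne l$ in $I_M$. A special case of (2.3) is
$$X(a)=[X_{kl},X(E_{lk}a)]\quad\mbox{for}\quad a\in e_k\hA(1-e_k-e_l).\eqno(2.4)$$
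There is a symmetric formula for $a\in(1-e_k-e_l)\hA e_k$. Any
$a\in e_k\hA(1-e_k)$ is the sum of $a(1-e_l)$ and $ae_l$. Formula (2.4) applies
to the first term, and to the second with another site in place of $l$.

We have $[N,X(a)]\subset\F\cap G_e^\pm=0$. So the $X_{kl}$ generate a perfect
central extension of the simple Lie algebra $\fsl(I_M)$ of finitary traceless
matrices. By Whitehead's lemma it is isomorphic to $\fsl(I_M)$. We regard
$\fsl(I_M)$ as a subalgebra of $G$, and adjust the $H_i$ by scalars so that
$[X_{kl},X_{lk}]=H_k-H_l$. We call $M$ {\bf active} if $\fsl(I_M)V\ne0$.

\stat{Lemma 2.4.}
{\it {\rm(i)} Let $e=e_k$ with $k\in I_M$. If $M$ is active, no nonzero vector
is killed by both $G_e^+$ and $G_e^-$. If $M$ is not active, then $G_e^\pm V=0$.

{\rm(ii)} If no $M$ is active, then $[\fg,\fg]$ acts by scalars.

{\rm(iii)} If $\dim V<\infty$, then $\dim V=1$.}

\pf
(i) The space $G_e^++G_e^-+[G_e^+,G_e^-]$ is a graded ideal, so the vectors
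killed by it form a submodule. This gives the first assertion. The second
follows from (2.4).

(ii) The elements of $\hA$ that have a lift acting as zero form a closed Lie
ideal $Y$. By (i) it contains $e\hA f$ and $f\hA e$ for every $e=e_k$. For
homogeneous $s\in e\hA e$ it contains $[sE_{kl},E_{lk}]=s-E_{lk}sE_{kl}$. As $l$
runs through the infinite set $I_M$, the last term tends to zero. So
$e\hA e\subset Y$. For $a\in e\hA f$ and $b\in f\hA e$ we then get
$ba=ab-[a,b]\in Y$. Thus $Y$ contains the associative ideal generated by $e$,
and $Y=\hA$ by Lemma 2.3(iii). Hence $\rho(A)\subset N$, and Lemma 2.2 applies.

(iii) No $M$ is active, because $\fsl(I_M)$ is simple and infinite-dimensional.
So $[\fg,\fg]$ acts by scalars of trace zero, and $\fg$ acts by commuting
operators. Those of nonzero degree are nilpotent, hence zero. Thus $\dim V=1$.
\qed

Each $V_\g$ is a finite sum of generalized joint eigenspaces $V_\g^\mu$ of the
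$H_i$, where $\mu=(\mu_i)\in\F^I$. From now on a {\bf weight} of $V$ means such
a $\mu$. It {\bf occurs in degree} $\g$ if $V^\mu_\g\neq0$. Let $\ep_i$ be the
standard unit vectors. By a {\bf root} we mean one of $0$, $\pm\ep_i$,
$\ep_i-\ep_j$. The Peirce decompositions of $\hA$ with respect to finite sets of
the $e_i$ show that
$$G\,V^\mu\subset\textstyle\sum_{\a\ {\rm root}}V^{\mu+\a}.\eqno(2.5)$$
The operator $X_{ij}$ adds $\ep_i-\ep_j$ to a weight, and each degree carries
finitely many weights. Hence, for $v\in V$ and $\b\in\G$,
$$X_{ij}v=0\quad\mbox{for all but finitely many }(i,j)\mbox{ with }
d_i-d_j=\b.\eqno(2.6)$$

An infinite subset $P\subset I_M$ is called a {\bf tail} if
\begin{itemize}
\item[(T1)] every $v\in V$ is killed by $\fsl(P')$ for some cofinite
$P'\subset P$;
\item[(T2)] there are infinitely many pairs $k\ne l$ in $P$ with the same
difference $d_k-d_l$.
\end{itemize}

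\stat{Lemma 2.5.}
{\it Let $P\subset I_M$ be a tail. After adding a common scalar to the $H_i$,
$i\in I_M$, there is a cofinite $Q\subset P$ with the following properties.

{\rm(i)} Every weight is integer-valued and finitely supported on $Q$, and
$\fsl(J)$ acts locally finitely for every finite $J\subset Q$.

{\rm(ii)} If $\mu$ occurs in degree $\g$ and $\mu_k>\mu_l$, where $k,l\in Q$,
then $\mu-\ep_k+\ep_l$ occurs in degree $\g-d_k+d_l$.

{\rm(iii)} No weight takes both positive and negative values on $Q$.}

\pf
By (T1), for each $v$ the vector $H_kv$ is the same for almost all $k\in P$. So
the $H_k$, $k\in P$, converge in $G_0$. Since $e_k\to0$, the limit lies in
$N_0=\F$, and we subtract it. Now every vector is killed by almost all $H_k$,
$k\in P$.

Fix a homogeneous $v\ne0$. Choose $Q$ so that $\fsl(Q)$ and the $H_k$, $k\in Q$,
kill $v$. We have $V=U(G)v$, and ${\rm ad}\,X_{kl}$ is nilpotent on $G$. So for
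$k,l\in Q$ the operator $X_{kl}$ is locally nilpotent on $V$, and $H_k$ has
integer eigenvalues. This gives (i). Part (ii) follows from $\fsl_2$-theory.

Suppose $\mu_k>0>\mu_l$. For almost every pair $(k',l')$ given by (T2), we have
$\mu_{k'}=\mu_{l'}=0$. By (ii), the weights $\mu-\ep_k+\ep_{k'}+\ep_l-\ep_{l'}$
then all occur in one degree. This contradicts quasifiniteness.
\qed

We say that $\mu$ has $\mu_k$ {\bf particles} at $k\in Q$ if $\mu_k>0$, and
$-\mu_k$ {\bf holes} at $k$ if $\mu_k<0$. By (ii), a particle or hole can be
{\bf moved} to any site of $Q$ where the weight is zero. We shall often use the
following consequence of (i).
\begin{itemize}
\item[(F)] The weights occurring in a given finite set of degrees have all their
particles and holes in one finite subset of $Q$.
\end{itemize}
Properties (i)--(iii) pass to $V^*$, with particles and holes exchanged. They
are the only properties of $Q$ used in the next lemma. For a partition $\pi$ of
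$p$, let $S_\pi(M)\subset M^{\otimes p}$ be the Schur module; it is an
$A^-$-module.

\stat{Lemma 2.6.}
{\it Let $Q\subset I_M$ be as above. Suppose that the total number of particles
in a weight has a finite maximum $p\ge1$. Assume one of the following:

{\rm(a)} the grading is inner;

{\rm(b)} $p=1$, and for some $k\in Q$ and some group ordering of $\G$ there is a
largest degree in which a weight with a particle at $k$ occurs.

\noindent
Then $V\cong S_\pi(M)\otimes V'$ for a partition $\pi$ of $p$ and an irreducible
quasifinite $\fg$-module $V'$. The modules active on $V'$ are those active on
$V$, except for $M$.}

\pf
Choose $J\subset Q$ with $|J|=p$, taking $J=\{k\}$ in case (b). Let
$e=\sum_{k\in J}e_k$ and $f=1-e$, and write $G^\pm,G^0$ for $G_e^\pm,G_e^0$.
Let $T$ be the generalized eigenspace of $H_e$ for its largest eigenvalue $p$.
The weights of $T$ are nonnegative on $J$ and vanish on $Q\setminus J$. Let
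$T_1\subset T$ be the sum of the weight spaces with $\mu_k=1$ for all $k\in J$.
Moving particles shows that $T_1\ne0$. We have $G^+T=0$. By the PBW theorem,
$V=U(G^-)T$ and $T$ is an irreducible $G^0$-module.

\smallskip
{\bf Claim 1.} There is a linear map $\theta:e\hA e\to\End T$ such that
$$X(a)X(b)|_T=\theta(ab)\quad\mbox{for}\quad a\in e\hA f,\ b\in f\hA e.\eqno(2.7)$$

For $k\in J$, $l\in Q\setminus J$ and $s\in e_k\hA e$, put
$\theta_l(s)=X_{kl}X(E_{lk}s)|_T$. Let $a\in e_k\hA f$, $b\in f\hA e$ and
$w\in T$. Suppose first that $ae_l=e_lb=0$. The vectors $X_{kl}X(b)w$ and
$X(E_{lk}a)w$ lie in $T$, and their weights have values $-1$ and $1$ at $l$. So
both vanish. By (2.4) and (2.3),
$$X(a)X(b)w=X_{kl}[X(E_{lk}a),X(b)]w=\theta_l(ab)w.$$
Taking $a=E_{kl'}$ and $b=E_{l'k}s$, we see that $\theta_l$ does not depend on
$l$. Call it $\theta$, and extend it linearly to $e\hA e$.

In general write $a=a'+a''$ and $b=b'+b''$, where $a'=ae_l$ and $b'=e_lb$. The
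vectors $X(a')X(b'')w$ and $X(a'')X(b')w$ vanish, again because of their weights
at $l$. The case already treated applies to $(a'',b'')$, and to $(a',b')$ with
another site in place of $l$. Since $ab=a'b'+a''b''$, Claim 1 follows.

\smallskip
If $x\in G^0$ is a lift of $c$, then (2.3) and (2.7) give
$$[x,\theta(s)]=\theta([c,s])\quad\mbox{on }T.\eqno(2.8)$$
Next let $w\in T_1$, $k\in J$, $s\in e\hA e_k$ and $s'\in e_k\hA e_k$. The
weights of $u=X(E_{lk}s')w$ have value $0$ at $k$ and $1$ at $l$. So $X_{lk}u=0$
by Lemma 2.5(iii), and $X_{lk}X_{kl}u=u$. Therefore
$$\theta(s)\theta(s')w=X(sE_{kl})X_{lk}X_{kl}X(E_{lk}s')w=\theta(ss')w.\eqno(2.9)$$
Let $\fr$ be the annihilator of $M$ in $\hA$, and put $\fm=e\fr e$.

\smallskip
{\bf Claim 2.} $\theta(\fm)=0$.

In case (a), $e_k\hA e_k$ has degree zero by (2.2). So it is a local ring with
radical $e_k\fr e_k$. By (2.9) it acts through $\theta$ on each
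finite-dimensional space $T_1\cap V_\g$, and its radical acts nilpotently. The
actions for different $k\in J$ commute, as one sees from (2.3) by using
different auxiliary sites $l$. Hence some homogeneous $0\ne w\in T_1$ is killed
by all $\theta(e_k\fr e_k)$. Since $e_{k'}\fr e_k=E_{k'k}\,e_k\fr e_k$, formula
(2.9) gives $\theta(\fm)w=0$. By (2.8) the vectors killed by $\theta(\fm)$ form
a $G^0$-submodule, which must be $T$.

In case (b), $T=T_1$, and $\theta$ is a representation of the algebra
$R=e\hA e=\F e\oplus\fm$. Let $U\subset\End T$ be the unital algebra generated
by the lifts of elements of $f\hA f$. It commutes with $\theta(R)$ by (2.8). For
$s\in R$, the element $[X_{kl},X(E_{lk}s)]$ is a lift of $s-E_{lk}sE_{kl}$ and
acts on $T$ as $\theta(s)$. Hence $G^0$ acts on $T$ by elements of
$\theta(R)+U$. Let $\g$ be the largest degree of $T$. Then $T=\theta(R)UT_\g$,
and
$$(\theta(\fm)T)_\g=\textstyle\sum_\b\theta(\fm_\b)U_{-\b}T_\g=\theta(\fm_0)T_\g.$$
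Indeed, for $\b\ne0$ one of the two commuting factors raises the degree. As
$\fm_0$ is the radical of $R_0$, we have $\theta(\fm_0)T_\g\ne T_\g$. So the
$G^0$-submodule $\theta(\fm)T$ is zero. This proves Claim 2.

\smallskip
Put $\fk^+=X(e\fr f)$, $\fk^-=X(f\fr e)$ and $\fk^0=[\fk^+,G^-]+[G^+,\fk^-]$. By
(2.3) their sum $\fk$ is an ideal of $G$. By Claims 1 and 2, $\fk^0T=0$. So the
submodule $\fk V=U(G^-)\fk^-T$ meets $T$ trivially, and $\fk V=0$.

For $a\in\hA$, write $a_M$ for its action on $M$. If $a$ lies in $e\hA f$ or
$f\hA e$, then $a_M\in\fsl(I_M)$. We have just shown that $X(a)$ acts on $V$ as
$a_M$ does. It follows that for every $a\in\hA$ and every lift $x$ of $a$,
$$[x,y]\mbox{ acts on $V$ as }[a_M,y]\mbox{ does, for all }y\in\fsl(I_M).\eqno(2.10)$$
This is clear for $x\in G^\pm$. For $x\in G^0$ it follows from (2.3) when
$y=X_{ij}$ with exactly one of $i,j$ in $J$, and these elements generate
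$\fsl(I_M)$.

Let $w\in T$ be a homogeneous weight vector that is a highest weight vector for
$\fsl(J)$. Its weight on $J$ is a partition $\pi$ of $p$. For
$l\in Q\setminus J$ and $i\in I_M\setminus J$ with $i\ne l$, we have
$X_{li}w=X_{il}w=0$, because the weights of $T$ vanish at $l$. Thus $w$ is
killed by $\fsl(I_M\setminus J)$ and by $G^+$, and $X_{lk}$ acts nilpotently on
it for $k\in J$. Applying finite-dimensional highest weight theory to the finite
subsets of $I_M$, we find that $w$ generates an $\fsl(I_M)$-module isomorphic to
$S=S_\pi(M)$.

Let $V'\neq0$ be the span of the homogeneous $\fsl(I_M)$-homomorphisms
$u:S\to V$. By (2.10), $G$ acts on $V'$ by $x\cdot u=xu-ua_S$, where $x$ is a
lift of $a$ and $a_S$ is the action of $a$ on $S$. Evaluation
$S\otimes V'\to V$ is a homomorphism of $G$-modules. It is injective because $S$
is irreducible over $\fsl(I_M)$ and has only scalar endomorphisms. It is
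surjective because $V$ is irreducible. Hence $V'$ is irreducible and
quasifinite.

Finally, the action of $G$ on $V'$ is continuous. So it maps $G$ into the
corresponding Lie algebra of $V'$, and it respects the elements $X_{ij}$. Now
$\fsl(I_M)$ kills $V'$, while $\fsl(I_{M'})$ kills $S$ for $M'\ne M$. This gives
the last assertion.
\qed

\sect{3. Quasifinite $\Z$-graded modules.}
We first prove Theorem 1.1. Let $A$ be generated by homogeneous elements
$x_1,\dots,x_m$ with degrees in $[-r,r]$, where $r\ge1$. The algebra $A/A^2$ is
finite-dimensional, hence zero, and (A1) follows. Suppose a simple quasifinite
module $M$ had an automorphism $\sigma$ of nonzero degree. Then $M/(\sigma-1)M$
would give a nonzero finite-dimensional representation. So (A2) holds.

By Lemma 2.4(ii) some $M$ is active. Reversing the grading if necessary, we may
assume that $\supp M$ is unbounded below. Since $M$ is simple, consecutive
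elements of $\supp M$ differ by at most $r$. List the sites of
$P=\{k\in I_M\mid d_k<0\}$ by decreasing degree, and apply (2.6) to consecutive
sites. This shows that $P$ is a tail.

Take $Q$ as in Lemma 2.5. As $M$ is active, some weight is nonzero on $Q$. The
conclusion of the theorem is invariant under duality, so we may assume that
particles occur. We show that $V$ is of associative type or has support bounded
above.

\medskip
{\it Case 1: no weight has more than one particle.}
Fix $k\in Q$. Suppose that weights with a particle at $k$ occur in arbitrarily
large degrees $n$. Moving the particle to a site $l$ with $|d_l+n|\le r$
contradicts (F). So Lemma 2.6(b) gives $V\cong M\otimes V'$.

The support of $M$ is unbounded below and has bounded gaps. Since $V$ is
quasifinite, $\supp V'$ is bounded above. If $\supp M$ is bounded above, then so
is $\supp V$. Otherwise $\supp V'$ is also bounded below. Then $\dim V'=1$ by
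Lemma 2.4(iii), and $V$ is of associative type.

\medskip
{\it Case 2: some weight $\mu$ has at least two particles.}
Shift the grading so that $\mu$ occurs in degree $0$. The PBW argument in the
next lemma is taken from [SX, Lemma 2.2].

\stat{Lemma 3.1.}
{\it In Case 2 there is $K>0$ such that $G_\b V_n=0$ whenever $|\b|\ge K$,
$n\ge0$ and $n+\b\ge0$.}

\pf
Suppose that $\mu+\a$ occurs in a large degree $n$, where $\a$ is a root. This
weight still has a particle at one of the finitely many sites where $\mu$ has
one. There is a site $l\in Q$ with $(\mu+\a)_l=0$ and $|d_l+n|\le3r$. Moving the
particle to $l$ gives a weight that occurs in a degree bounded independently of
$n$ and $\a$. By (F), this is impossible for $n\ge K_0$, say. By (2.5),
$$G_{\ge K_0}V_0^\mu=0,\qquad G_{\le-K_0}(V^*)_0^{-\mu}=0.$$

Take $0\ne v\in V^\mu_0$. By the PBW theorem, $V$ is spanned by vectors
$y_1\cdots y_su$ with $u\in U(G_{\le0})v$ and $0<\deg y_i<K_0$. Hence
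$V_{\ge0}=U(G_{>0})V_{[0,K_0)}$. The vectors killed by $G_\b$ for all large $\b$
form a nonzero submodule, which must be $V$. So some $G_{\ge K}$ kills the
finite-dimensional space $V_{[0,K_0)}$. As $G_{\ge K}$ is an ideal of $G_{>0}$,
it kills $V_{\ge0}$.

In the same way, after enlarging $K$, we get $G_{\le-K}(V^*)_{\le0}=0$. This is
the assertion for $\b\le-K$.
\qed

\stat{Lemma 3.2.}
{\it In Case 2, $V_n=0$ for all large $n$.}

\pf
Fix $k\in I_M$, and put $e=e_k$ and $f=1-e$. Choose distinct $l,l'\in I_M$ such
that $|d_l-d_k|$ and $|d_{l'}-d_k|$ are at least $2K$. Let $\d$ be the larger of
these two numbers. Put $K_1=K+\d$, and let $n\ge2K_1+r$. We show that
$X(a)V_n=0$ for all $\b$ and all $a\in e\hA_\b f$.

If $\b\ge K$ or $-K_1-r<\b\le-K$, this is Lemma 3.1. If $|\b|<K$, apply (2.4)
with the sites $l$ and $l'$. It writes $X(a)$ as a sum of commutators of
elements whose degrees have absolute value in $[K,K_1]$. So Lemma 3.1 applies
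again.

For $\b\le-K_1-r$ we use descending induction. By continuity we may assume
$a=euf$, where $u$ is a monomial in the generators. Cut it as $u=u_1u_2$ with
$-K_1-r<\deg u_2\le-K_1$. Then
$$a=(eu_1f)(fu_2f)+(eu_1E_{kl})(E_{lk}u_2f).$$
Each summand has the form $bc$, where $b\in e\hA f$, $c\in f\hA f$ and
$-2K_1-r\le\deg c\le-K$. A homogeneous lift $x$ of $c$ kills $V_n$ by Lemma 3.1,
and $X(b)$ kills $V_n$ by induction. Hence so does $X(bc)=[X(b),x]$.

Thus $G_e^+V_n=0$. The symmetric argument, with monomials cut from the left,
gives $G_e^-V_n=0$. By Lemma 2.4(i), $V_n=0$.
\qed

This proves Theorem 1.1.

Let us check that it applies to the algebras $A=\DD p$ of [SX, CCLS], where
$p=p(D)\ne0$. Since $\DD$ is a simple domain, $AaA=\DD pa\DD p=A$ for
$0\ne a\in A$. So $A$ is simple. Write $1=\sum u_ipv_i$ in $\DD$, and insert
this expression between the letters of a word in $t^{\pm1},D$. This shows that
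$A$ is generated by the finitely many elements $vzup$ with $v\in\{1,v_i\}$,
$z\in\{1,t^{\pm1},D\}$ and $u\in\{1,u_i\}$.

\medskip
{\it Proof of Theorem 1.2.}
For $a\in A_n$ and $b\in A_{-n}$, let $\langle a,b\rangle\in\End W$ be the
action of their bracket in $\fg$. Put
$Z_n=\{a\in A_n\mid\langle a,A_{-n}\rangle=0\}$. For $n>0$, the kernel of
$A_{-n}\to\Hom(W,L(W)_{-n})$ lies in $Z_{-n}$. So the condition is necessary.

Conversely, assume the condition. For $n>0$, the space $A_n/Z_n$ embeds in
$\Hom(A_{-n}/Z_{-n},\End W)$. Also $Z_0$ contains the kernel of $A_0\to\End W$.
So every $Z_n$ has finite codimension. By (2.1) and cyclicity, $\oplus Z_n$ is a
subalgebra. By Lemma 2.1, each $Z_n$ is open.

Let $a_1,\dots,a_p\in A$ have fixed positive degrees with sum $n$, and let
$b_1,\dots,b_q\in A$ have fixed negative degrees with sum $-n$. By PBW
reordering, $a_1\cdots a_pb_1\cdots b_q$ acts on $W$ as a sum of products of
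operators $\langle x,y\rangle$. Here $x$ and $y$ are iterated commutators, and
each letter appears once in each product. By the continuity property of
multiplication stated at the start of Section 2, this operator vanishes as soon
as some $b_j$ lies in a suitable open subspace.

For given $n$ there are finitely many choices of degrees. A vector of
$L(W)_{-n}$ killed by all $a_1\cdots a_p$ is zero. Hence each map
$(b_1,\dots,b_q,w)\mapsto b_1\cdots b_qw\in L(W)_{-n}$ factors through
finite-dimensional quotients in all its arguments. So $\dim L(W)_{-n}<\infty$.
\qed

\sect{4. Quasifinite $\G$-graded modules.}
We begin with Theorem 1.3(i). Let $M$ be active. Choose a finite $B\subset\G$
and, for each $\g\in\G$, a site $s(\g)\in I_M$ with $d_{s(\g)}\in\g+B$.

We claim that $I_M$ is a tail. Condition (T2) is clear. For (T1), fix $v\in V$.
Call $i,j\in I_M$ equivalent if $i=j$ or $X_{ij}v=X_{ji}v=0$. This is an
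equivalence relation. Let $c(\g)$ be the class of $s(\g)$. By (2.6), for each
$\b$ we have $c(\g+\b)=c(\g)$ for almost all $\g$.

Fix $\a\ne0$. The eventual values $c^\pm$ of $c(\g+m\a)$ as $m\to\pm\infty$
exist and do not depend on $\g$. Moreover $c$ is constant on almost all cosets
of $\Z\a$. There are infinitely many cosets, since $\G$ is torsion-free and not
cyclic. Hence $c^+=c^-$, and $c$ is constant outside a finite set. By (2.6),
almost every $i$ is equivalent to $s(d_i)$. This proves (T1).

Take $Q$ as in Lemma 2.5. Passing to $V^*$ if necessary, assume that particles
occur. If a weight had two particles, we could move them to $s(\g)$ and $s(-\g)$
for almost every $\g$, contrary to (F). Next, fix $k\in Q$. A particle at $k$ in
degree $\g$ can be moved to $s(-\g)$ for almost every $\g$. By (F), weights with
a particle at $k$ occur in only finitely many degrees.

Since $\G$ can be ordered, Lemma 2.6(b) gives $V\cong M\otimes V'$. All the
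spaces $m_{s(-\g)}\otimes V'_\g$ have degrees in $B$. So $V'$ is
finite-dimensional, hence one-dimensional. This proves Theorem 1.3(i).

\medskip
For example, let $\WW(\G,n)=\F[\G][D_1,\dots,D_n]$ and
$\WW(\G,n)^{(1)}=\sum_i\WW(\G,n)D_i$ be as in [SX]. The grading is inner. The
identity $(t^{-\b}D_i)t^\b-D_i=\b_i$ gives (A1) for $\WW(\G,n)^{(1)}$. On a
vector where the $D_i$ act by $\l=(\l_1,\dots,\l_n)$, the element
$(t^{-\b}D_j)(t^\b D_i)$ acts by $(\l_j+\b_j)\l_i$. So the simple modules of
both algebras have cofinite support, and Theorem 1.3(i) applies.

\medskip
From now on we assume the hypotheses of Theorem 1.3(ii). They imply (A1) and
(A2). For $h\in\fh$, the operator ${\rm ad}\,\rho(h)$ acts on $N_\b$ by $\b(h)$,
so $N=\F$ by Lemma 2.2. Thus $G_\b/N_\b\to\hA_\b$ is a homeomorphism.

Let $C_M\subset\R^n$ be the cone attached to $M\in\MM$. Since $n\ge2$, the
complement in $C_M$ of a ball about the origin is path connected. So two sites
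of $I_M$ far from the origin are joined by a chain of such sites with bounded
steps. By (2.6), each $I_M$ is a tail.

\stat{Lemma 4.1.}
{\it Only finitely many $M$ are active.}

\pf
Fix a homogeneous $v\ne0$. The elements of $\hA$ whose lifts preserve $\F v$
form a graded Lie subalgebra $Y$, and each $Y_\b$ is open and closed. Let
$B\subset\G$ be a finite symmetric set containing $0$ and the degrees of a set
of homogeneous generators of $A$. For almost all sites $i$ we have
$e_i\hA_\b\subset Y$ for all $\b\in B$. By hypothesis, it is enough to show that
$M$ is not active when this holds for every $i$ such that $\l_i$ lies in the
coset of the $\fh$-weights of $M$.

Any two sites of $I_M$ are joined by a chain with steps in $B$, so $E_{lk}\in Y$
for $l\ne k$ in $I_M$. We show that $E_{lk}ue_j\in Y$ for all $k,l\in I_M$, all
$j\ne l$ and all monomials $u$, by induction on the length of $u$. The empty
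monomial has just been treated. Let $u=u'x$, where $x$ is a generator. Then
$E_{lk}ue_j=\sum_iE_{lk}u'e_ixe_j$. By (2.2), only sites $i$ from the given
coset contribute. For such an $i$ choose $l'\in I_M\setminus\{i,j,l\}$. Then
$$E_{lk}u'e_ixe_j=[E_{ll'},[E_{l'k}u'e_i,\,e_ixe_j]]\in Y.$$
Hence $e_l\hA(1-e_l)\subset Y$, and symmetrically $(1-e_l)\hA e_l\subset Y$.
Since $G^\pm_{e_l}$ change the eigenvalue of $H_l$, they kill $v$. By Lemma
2.4(i), $M$ is not active.
\qed

For each active $M$ choose $Q_M\subset I_M$ as in Lemma 2.5. If the number of
particles or of holes in some $Q_M$ has a finite positive maximum, apply Lemma
2.6(a) to $V$ or $V^*$. Then start again with the remaining factor. By Lemma 4.1
the process stops, and we obtain
$$V\cong S_1\otimes\dots\otimes S_p\otimes V'.\eqno(4.1)$$
Each $S_i$ is some $S_\pi(M)$ or its dual. We attach to it the cone $C(S_i)=C_M$
or $-C_M$ respectively. Its support is at finite Hausdorff distance from this
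cone.

In what follows, $G$, the weights and the sets $Q_M$ refer to $V'$. Call $(M,+)$
a {\bf type} if $M$ is active on $V'$ and particles occur in $Q_M$. Define the
types $(M,-)$ in the same way, using holes. We refer to these particles and
holes as {\bf excitations} of the given type. By construction, the number of
excitations of each type is unbounded. For $\sigma=(M,\pm)$ put
$C_\sigma=\pm C_M$, and let $C=\sum_\sigma C_\sigma$.

\stat{Lemma 4.2.}
{\it For every $m$, some weight of $V'$ has at least $m$ excitations of each
type.}

\pf
We add the types one at a time. Suppose that the weight of $w\neq0$ has at least
$2m$ excitations of each type treated so far. Let $(M,+)$ be the next type;
holes are handled symmetrically. Choose a set $J\subset Q_M$ of $m$ sites where
the weight of $w$ vanishes, and put $e=\sum_{k\in J}e_k$. Moving particles shows
that $m$ is an eigenvalue of $H_e$ on $V'$. Since
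$V'=U(G_e^-)U(G_e^0)U(G_e^+)w$, we get $(G_e^+)^mw\ne0$. A weight occurring in
this space has at least $m$ particles in $J$. By (2.5) it differs from the
weight of $w$ by a sum of $m$ roots. So it keeps at least $m$ excitations of
each earlier type.
\qed

By a {\bf root vector} we mean an element $X(a)$ with $a\in e_i\hA e_j$,
$i\ne j$. It is homogeneous by (2.2), and it is ad-nilpotent. So it acts on $V'$
either locally nilpotently or injectively.

Fix a homogeneous weight vector $0\neq v\in V'$, and suppose $X(a)v\ne0$. By
Lemma 2.4(i), $i$ and $j$ belong to active modules. Apart from finitely many
sites, $i\in I_M$ forces $(M,+)$ to be a type, and $j\in I_{M'}$ forces $(M',-)$
to be a type. Therefore, with bounds independent of $a$,
$$d_i\mbox{ and }-d_j\mbox{ are at bounded distance from }C,\quad
\deg a-(d_i-d_j)\mbox{ is bounded}.\eqno(4.2)$$

In particular, the degrees of the injective root vectors lie at bounded distance
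from $C$. So they lie in finitely many translates of the monoid spanned by a
finite set of lattice vectors generating $C$. By Dickson's lemma there are
injective root vectors $y_1,\dots,y_q$, of degrees $\b_1,\dots,\b_q$, such that
the degree of every injective root vector lies in some $\b_j+C$. Consider the
rational polyhedral cone
$$\widetilde C=C+\textstyle\sum_j\R_{\ge0}\,\b_j+\sum_iC(S_i).$$

\stat{Lemma 4.3.}
{\it $C\cap(-\widetilde C)=0$.}

\pf
Otherwise there is a relation
$$\textstyle\sum_\sigma(c_\sigma+c'_\sigma)+\sum_jn_j\b_j+\sum_ib_i=0$$
with $c_\sigma,c'_\sigma\in C_\sigma$, $n_j\in\Z_{\ge0}$, $b_i\in C(S_i)$, and
some $c_\sigma\ne0$. By Lemma 4.2 we may fix a weight of $V'$ with at least two
excitations of each type, and a degree in which it occurs.

Let $m$ be a large integer. For each nonzero $c$ among $c_\sigma,c'_\sigma$,
where $\sigma=(M,\pm)$, move one excitation of type $\sigma$ to an empty site
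$l$ with $\pm d_l$ at bounded distance from $mc$. Apply $\prod_jy_j^{mn_j}$ to a
nonzero vector of the resulting weight and degree. The result $v_m$ is nonzero,
and this last step changes the weight only at a fixed finite set of sites.
Finally, tensor $v_m$ with nonzero vectors of the $S_i$ whose degrees are at
bounded distance from $mb_i$.

We obtain vectors of $V$ whose degrees are bounded independently of $m$. The
$v_m$ have infinitely many different weights, so these vectors span an
infinite-dimensional space. This contradicts quasifiniteness.
\qed

{\it Proof of Theorem 1.3(ii).}
Suppose first that $C\ne0$. There is a homomorphism $\tau:\G\to\Z$ that is
$\le0$ on $\widetilde C$ and vanishes there only on
$\widetilde C\cap(-\widetilde C)$. By Lemma 4.3, $\tau<0$ on $C\setminus\{0\}$.
In particular $\tau\ne0$.

Let $\fn=\oplus_{\tau(\b)>0}\,G_\b$. Since $\sum e_i=1$ and $N=\F$, the root
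vectors span a dense subspace of each $G_\b$, $\b\ne0$. By (4.2), only finitely
many pairs $(i,j)$ give root vectors in $\fn$ that do not kill $v$. Hence
$\fn v$ is finite-dimensional. So $\fn$ is spanned by the annihilator of $v$ in
$\fn$ together with finitely many root vectors. These root vectors are locally
nilpotent, because the injective ones have degrees in $\widetilde C$.

By the PBW theorem, $U(\fn)v$ is finite-dimensional. So it contains a nonzero
homogeneous vector killed by $\fn$, and $\tau$ is bounded above on $\supp V'$.
It is also bounded above on each $\supp S_i$. By (4.1), $V$ is of highest weight
type.

Now suppose that $C=0$. Then no module is active on $V'$. By Lemma 2.4(ii), and
since the grading is inner, $\dim V'=1$. Let $m$ be the sum of the sizes of the
partitions in (4.1). If $m=0$, then $\dim V=1$. If $m=1$, then $V$ is of
associative type.

If $m\ge2$, list the cones $C(S_i)$ as $C_1,\dots,C_m$, repeating each according
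to the size of its partition. Put $C'=C_2+\dots+C_m$. In $S_\pi(M)$ any $|\pi|$
distinct sites can be occupied at once. So quasifiniteness gives
$C_1\cap(-C')=0$, as in Lemma 4.3. Since $C'\ne0$, the origin is not an interior
point of $C_1$. Thus the nonempty interior of $C_1$ misses $-C'$. A rational
separating hyperplane gives $\tau\ne0$ with $\tau\le0$ on all $C_i$. So $V$ is
of highest weight type.
\qed

{\it Proof of Corollary 1.4.}
If $\dim\fh=1$, apply Theorem 1.1. Otherwise we check the hypotheses of Theorem
1.3(ii).

The simple weight modules over the Weyl algebra are the tensor products, over
the $n$ variables, of the modules $\C[x]$, $\C[x^{\pm1}]/\C[x]$ and
$x^\l\C[x^{\pm1}]$ with $\l\notin\Z$; see [BBF]. Their supports are products of
lines and half-lines, and each coset carries at most $2^n$ of them.

Let $A$ be a quotient of $U(\fs)$ as in the statement, graded by the root
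lattice. Let $M$ be a simple quasifinite $A$-module. Each root vector $e_\a$ of
$\fs$ is injective or locally nilpotent on $M$. By the PBW theorem, $\supp M$ is
at finite Hausdorff distance from the cone spanned by those $\a$ for which
$e_\a$ is injective.

Suppose that all these $\a$ vanish on some $0\ne h\in\fh$. Then $h$ has finitely
many eigenvalues on $M$, so some $e_\a$ is nilpotent on $M$ and hence in $A$.
Its conjugates under the adjoint group are also nilpotent in $A$, and they span
$\fs$. This forces $\dim A<\infty$, a contradiction. So the cone has full
dimension.

Finally, by [F], $M$ is the simple quotient of a module induced from a simple
cuspidal module over the Levi factor of one of the finitely many parabolic
subalgebras containing $\fh$. The central character of $A$ leaves finitely many
choices for the central character of the cuspidal module. By [M2], there are
only finitely many simple cuspidal modules with a given central character and a
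given coset of weights. So each coset carries finitely many $M$.
\qed

\bigskip
\centerline{\bf References}
{\small
\begin{list}{}{\leftmargin4em\labelwidth3.6em\itemsep0pt}
\item[{[BBF]}] V.~Bekkert, G.~Benkart and V.~Futorny, Weyl algebra modules,
arXiv:math/0202222.
\item[{[CCLS]}] H.~Chen, Y.~Chen, Y.~Liu and Y.~Su, Quasifinite modules for
polynomial ideals of differential operators on the circle, arXiv:2612.17095.
\item[{[DMP]}] I.~Dimitrov, O.~Mathieu and I.~Penkov, On the structure of weight
modules, {\it Trans. Amer. Math. Soc.} {\bf352} (2000), 2857--2869.
\item[{[DPS]}] E.~Dan-Cohen, I.~Penkov and V.~Serganova, A Koszul category of
representations of finitary Lie algebras, {\it Adv. Math.} {\bf289} (2016),
250--278.
\item[{[F]}] S.~Fernando, Lie algebra modules with finite-dimensional weight
spaces I, {\it Trans. Amer. Math. Soc.} {\bf322} (1990), 757--781.
\item[{[H]}] I.~N.~Herstein, {\it Topics in Ring Theory}, University of Chicago
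Press, 1969.
\item[{[IM]}] K.~Iusenko and J.~MacQuarrie, Semisimplicity and separability for
pseudocompact algebras, arXiv:2207.06281.
\item[{[KL]}] V.~Kac and J.~Liberati, Unitary quasi-finite representations of
$W_\infty$, {\it Lett. Math. Phys.} {\bf53} (2000), 11--27.
\item[{[KR]}] V.~Kac and A.~Radul, Quasifinite highest weight modules over the
Lie algebra of differential operators on the circle, {\it Comm. Math. Phys.}
{\bf157} (1993), 429--457.
\item[{[M1]}] O.~Mathieu, Classification of Harish-Chandra modules over the
Virasoro Lie algebra, {\it Invent. Math.} {\bf107} (1992), 225--234.
\item[{[M2]}] O.~Mathieu, Classification of irreducible weight modules,
{\it Ann. Inst. Fourier} {\bf50} (2000), 537--592.
\item[{[S1]}] Y.~Su, Classification of quasifinite modules over the Lie algebras
of Weyl type, {\it Adv. Math.} {\bf174} (2003), 57--68.
\item[{[S2]}] Y.~Su, Classification of quasifinite modules over Lie algebras of
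matrix differential operators on the circle, arXiv:math/0511524.
\item[{[Sh]}] B.~Shoikhet, Certain topics on the Lie algebra
$\mathfrak{gl}(\l)$ representation theory, arXiv:q-alg/9703029.
\item[{[SX]}] Y.~Su and B.~Xin, Classification of quasifinite
$\WW_\infty$-modules, arXiv:math/0511523.
\item[{[WL]}] Y.~Wu and W.~Lin, The classification of $\Z$-graded modules of the
intermediate series over the $q$-analog Virasoro-like algebra, arXiv:0711.1200.
\end{list}}

\end{document}
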